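# The zero-temperature pressure of Bose and Fermi gases with rough interactions is continuous

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ground state energy per unit volume $e(\rho)$ of bosons or fermions in $\mathbb R^d$ with a radial, superstable, short-range pair potential. The potential may have a hard core, and outside the core it need only be locally integrable. We prove that $e$ is continuously differentiable at every density below close packing. Hence the pressure and the chemical potential are continuous at zero temperature, and there is no incompressible phase. The corresponding statement is false for classical particles and for lattice gases. We also establish Fierz's contact formula for hard spheres in the thermodynamic limit, and we show that the pressure is locally Lipschitz for bounded potentials with sufficient decay.

## 1. Introduction

The continuity problem for the pressure asks whether an infinite system can be incompressible at a density below close packing. Consider $N$ particles in $\Lambda_L=(-L/2,L/2)^d$, $d\ge1$, with Hamiltonian
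$$
H_N=-\sum_{i=1}^N\Delta_i+\sum_{i<j}v(r_{ij}),\qquad r_{ij}=|x_i-x_j|.
$$
It acts on the symmetric or the antisymmetric subspace of $\bigotimes^N L^2(\Lambda_L;\mathbb C^q)$. The statistics and the number $q$ of spin states are fixed throughout. Let $E(N,L)$ be the infimum of the quadratic form over normalized functions in $H_0^1$. For stable, tempered potentials, the limit
$$
e(\rho)=\lim_{L\to\infty,\ N/L^d\to\rho}\frac{E(N,L)}{L^d},\qquad 0\le\rho<\rho_c, \tag{1.1}
$$
exists and is a finite convex function with $e(0)=0$ (see [5] and [16, Section 3.5]). Here $\rho_c$ is the close-packing density if $v$ has a hard core, and $\rho_c=\infty$ otherwise.

The chemical potential is $e'(\rho)$ and the pressure is
$$
p(\rho)=\rho e'(\rho)-e(\rho).
$$
Convexity allows $e$ to have countably many corners. At a corner the pressure jumps, and the density stays constant over an interval of chemical potentials.

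At positive temperature, corners have been excluded for classical particles without any smoothness of $v$ [17], and for lattice systems [10]. Both statements fail at zero temperature. Lattice bosons have Mott plateaus [3]. For classical particles on a line, with $v=\infty$ on $(0,1]$, $v=1$ on $(1,3/2)$ and $v=0$ otherwise, the minimal energy density is $(3\rho-2)_+$.

For continuous quantum systems of all densities and statistics, the theorem of Pastur [15] requires $v$ to be twice continuously differentiable outside the core. To our knowledge, the zero-temperature problem for nonsmooth potentials has remained open, even for a square well. We show that no smoothness is needed.

### 1.1. Assumptions and main results

We write $v^n=\min\{v,n\}$. For $z\in\mathbb Z^d$, let $\nu_z$ be the number of particles in $z+[0,1)^d$.

- $(\mathcal A_1)$ The function $v:(0,\infty)\to\mathbb R\cup\{+\infty\}$ is Borel measurable. For some $a\ge0$, we have $v=+\infty$ on $(0,a]$ and $v\in L^1_{\rm loc}(a,\infty)$.

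- $(\mathcal A_2)$ Some truncation of $v$ is superstable. That is, there are $n_0,A,B>0$ such that any $N$ distinct points satisfy
$$
\sum_{i<j}v^{n_0}(r_{ij})\ge A\sum_z\nu_z^2-BN .
$$

- $(\mathcal A_3)$ There are $R\ge a+1$ and $\alpha>d$ such that $|v(r)|\le Cr^{-\alpha}$ for $r\ge R$. Moreover, $v=v_1+v_2$ on $[R,\infty)$, where $v_2$ is locally absolutely continuous and
$$
\int_R^\infty\big(|v_1|+|v_2'|\big)\,r^d\,dr<\infty .
$$

**Remark 1.** Assumption $(\mathcal A_3)$ covers finite range, all measurable tails of order $r^{-d-1-\varepsilon}$, and all integrable pure powers. If it holds and $v$ is bounded below, then $(\mathcal A_2)$ holds in each of the following cases:

- $a>0$;
- $v\ge0$, and $v\ge c>0$ near $0$;
- $v\ge cr^{-d}$ near $0$, with $c>0$.

Indeed, at least $c_d\,r^d\sum_z\nu_z^2-N/2$ pairs lie within distance $r\le1$. In the last case one sums this bound over finitely many dyadic values of $r$. Thus hard spheres, soft spheres, square wells with a hard core and the three-dimensional Lennard-Jones potential are all included.

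**Theorem 1.1.** *Assume $(\mathcal A_1)$–$(\mathcal A_3)$. Then $e\in C^1(0,\rho_c)$. In particular, the pressure and the chemical potential are continuous on $(0,\rho_c)$.*

**Corollary 1.2.** *Assume $(\mathcal A_1)$–$(\mathcal A_3)$, and let $N/L^d\to\rho\in(0,\rho_c)$. If $N$ minimizes $M\mapsto E(M,L)-\mu_LM$, then $\mu_L\to e'(\rho)$. Hence the charge gap, that is, the length of the interval of such $\mu_L$, tends to zero.*

For hard spheres, the proof also identifies the pressure. The following is a thermodynamic version of a relation due to Fierz [4].

**Theorem 1.3.** *Let $a>0$, with $v=+\infty$ on $(0,a]$ and $v=0$ on $(a,\infty)$. Let $N/L^d\to\rho\in(0,\rho_c)$, and let $\Psi_L$ be normalized states of energy $E(N,L)+o(L^d)$. Denote by $\mathcal N^+(t)$ and $\mathcal N^-(t)$ the upper and lower limits, as $L\to\infty$, of*
$$
L^{-d}\big\langle\Psi_L,\#\{i<j:\ r_{ij}\le a+t\}\,\Psi_L\big\rangle .
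$$
*Then, for either sign,*
$$
d\,p(\rho)=2e(\rho)+6a\lim_{t\to0^+}\frac{\mathcal N^\pm(t)}{t^3}.
$$

More regularity is available for bounded potentials.

**Theorem 1.4.** *Let $v$ be bounded and measurable, and assume $(\mathcal A_2)$. If $|v(r)|\le C(1+r)^{-\alpha}$ with $\alpha>d+2$, then $e\in C^{1,1}_{\rm loc}(0,\infty)$.*

**Remark 2.** These results allow $e$ to be affine on an interval, so they do not exclude first-order phase transitions.

### 1.2. Contributions

Changing the density is equivalent to replacing $v$ by
$$
D_sv(r)=s^{-2}v(r/s).
$$
For smooth, compactly supported $v$, this is to first order a perturbation by a multiple of $-2v-rv'$. The energy is concave in a coupling constant and convex in the density, so it has no corner. This dilation argument is classical, and the hypothesis in [15] is of the same nature.

For rough $v$, the function $-2v-rv'$ is not available. We show that a bounded function can take its place, with an arbitrarily small error per particle and uniformly in the volume (Lemma 5.1). There are two ingredients.

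(i) The square root of the pair correlation function is bounded, and it is semiconvex away from the origin, uniformly in the number of particles (Proposition 3.1). This regularity comes from the kinetic energy.

(ii) At a hard core, semiconvexity bounds the force between two particles from one side only. We prove the matching bound, at every density, in Lemma 4.3. This is the main step.

### 1.3. Literature

Continuity of the classical pressure at positive temperature was proved by Dobrushin and Minlos [2], Ginibre [8] and Ruelle [17]. Griffiths and Ruelle [10] treated lattice systems. Fisher [6] gave counterexamples with long-range many-body interactions.

For continuous quantum systems at positive temperature, Ginibre [9] considered hard-core or repulsive interactions. His result covers Boltzmann statistics, and bosons at low density. The closest earlier work is that of Pastur [15]. He obtained a Lipschitz canonical pressure for all three statistics, allowing a hard core, provided that $v\in C^2$ outside the core and $v+\varepsilon(2rv'-r^2v'')$ is stable for some $\varepsilon>0$. Theorems 1.1 and 1.4 require no local smoothness, not even continuity.

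At zero temperature, Lewin and Nam [12, Theorem 2.10] proved the analogue of Theorem 1.1 for the Gross–Pitaevskii functional. Tasaki and Watanabe [18] showed, for a large class of systems, that off-diagonal long-range order forces the charge gap to vanish. Corollary 1.2 assumes no such order.

Several of our tools have classical origins. Differential inequalities for square roots of reduced densities were introduced for atoms and molecules in [11]. Testing the Schrödinger equation against a weight attached to one particle is the device of [13]. Lemma 2.2 is a ground state counterpart of the superstability estimates in [14, 17]. The derivation of virial identities by scaling goes back to Fock [7].

### 1.4. Organization of the paper

Section 2 introduces a class of approximating ground states and bounds their local particle numbers. Sections 3 and 4 establish (i) and (ii). Theorem 1.1, Corollary 1.2 and Theorem 1.3 are proved in Section 5. Section 6 contains the proof of Theorem 1.4 and two questions. Two technical lemmas are proved in the Appendix.

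## 2. Preliminaries

We assume $(\mathcal A_1)$–$(\mathcal A_3)$ from now on. Radial functions on $\mathbb R^d$ are identified with their profiles, and we write
$$
dm=r^{d-1}dr,\qquad \omega(x)=(1+|x|^2)^{-\alpha/2}.
$$
Since $|\nabla\omega|\le C\omega$, we have $\omega(x+y)\le C\omega(x)$ for bounded $y$. Since $\alpha>d$, we can fix $\kappa>0$ such that
$$
\kappa\sum_{i<j}\omega(r_{ij})\le\frac A2\sum_z\nu_z^2 .
$$

### 2.1. Admissible states

Let $w$ be a bounded pair potential, and let $U=c\operatorname{dist}(\cdot,\Lambda_L)$ with $c,L>0$. On $\mathbb R^{dM}$, with the given statistics, we consider
$$
H_M(w,U)=\sum_{i=1}^M\big(-\Delta_i+U(x_i)\big)+\sum_{i<j}w(r_{ij}).
$$
This operator has compact resolvent. Its eigenfunctions belong to $H^2$ and decay exponentially. We denote its lowest eigenvalue by $E_M(w,U)$, and we put $E_0=0$.

**Definition 1.** Fix $\mu>0$, and let $n\ge n_0$. A normalized ground state $\Psi$ of $H_M(w,U)$, with $M\ge2$, is *$n$-admissible* if
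$$
|w-v^n|\le\kappa\omega\qquad\text{and}\qquad E_M(w,U)\le E_{M-k}(w,U)+k\mu\quad\text{for }k=1,2 .
$$

In Sections 2–4, $\Psi$ is $n$-admissible and $\langle\cdot\rangle$ is its expectation. Constants depend only on $d,v,\mu$ and on an exponent $k$, when one is present. **They never depend on $n,M,w$ or $U$.** We set
$$
V=\min\{v_+,n\}\,\mathbf 1_{(0,R]},\qquad\text{so that}\qquad V\ge0,\quad |w-V|\le C\omega . \tag{2.1}
$$
Here we used that $v$ is bounded below, by $(\mathcal A_2)$ with $N=2$.

We will use the IMS identity [1]. If $\mathfrak q$ is a Schrödinger form and $f$ is real, bounded and Lipschitz, then
$$
\operatorname{Re}\mathfrak q(f^2\psi,\psi)=\mathfrak q(f\psi)-\big\||\nabla f|\psi\big\|^2 . \tag{2.2}
$$

### 2.2. Local particle numbers

The next lemma is proved in the Appendix.

**Lemma 2.1.** *There are $\lambda\ge1$ and $c>0$ with the following property. For $y\in\mathbb R^d$, put $h_i=\omega((x_i-y)/\lambda)$ and $S=\sum_ih_i$. Then*
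$$
\sum_ih_i\sum_{j\ne i}w(r_{ij})\ge cS^2-2BS .
$$

**Lemma 2.2.** *Let $S_y=\sum_i\omega(x_i-y)$. For every integer $k\ge1$,*
$$
\sum_{y\in\mathbb Z^d}\langle S_y^k\rangle\le CM .
$$

*Proof.* With the notation of Lemma 2.1, let $f=(h_1S^k)^{1/2}$, where $k\ge0$. This function is symmetric in $x_2,\dots,x_M$, and $|\nabla f|\le Cf$. On functions with the given symmetry in the last $M-1$ particles, admissibility implies
$$
H_M-E_M\ge\sum_{j\ge2}w(r_{1j})-\mu .
$$
Apply (2.2) to the form of $H_M-E_M$ and to $\Psi$. Its left-hand side vanishes, so
$$
\Big\langle S^kh_1\sum_{j\ge2}w(r_{1j})\Big\rangle\le C\langle S^kh_1\rangle .
$$
We sum over the choice of the distinguished particle and use Lemma 2.1. This gives $\langle S^{k+2}\rangle\le C\langle S^{k+1}\rangle$. By induction, $\langle S^k\rangle\le C\langle S\rangle$ for $k\ge1$. Finally, $S$ is comparable to $S_y$, and $\sum_yS_y\le CM$. ∎

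## 3. The pair correlation function

Write $x_1=X+r\vartheta/2$ and $x_2=X-r\vartheta/2$, with $\vartheta\in\mathbb S^{d-1}$. For fixed $r$, we regard
$$
\Phi(r)=\Big(\frac{M-1}2\Big)^{1/2}\Psi
$$
as an element of the $L^2$ space in the variables $\vartheta,X,x_3,\dots,x_M$ and the spins. Elements of this space have the given symmetry in the last $M-2$ particles. Then $\Phi$ is locally $H^2$ in $r>0$, and hence $C^1$. Put $u=\|\Phi\|$ and $g=u^2$. For bounded $\varphi$,
$$
\Big\langle\sum_{i<j}\varphi(r_{ij})\Big\rangle=M\int_0^\infty\varphi\,g\,dm . \tag{3.1}
$$

We define the quadratic form
$$
\begin{aligned}
Q_r(\zeta)={}&\frac2{r^2}\|\nabla_\vartheta\zeta\|^2+\frac12\|\nabla_X\zeta\|^2+\big\langle\zeta,(U(x_1)+U(x_2))\zeta\big\rangle\\
&+\sum_{j\ge3}\big\langle\zeta,(V(r_{1j})+V(r_{2j}))\zeta\big\rangle+\big\langle\zeta,(H_{M-2}-E_M+2\mu)\zeta\big\rangle .
\end{aligned}
$$
The first term is absent if $d=1$. Every term is nonnegative, the last one by admissibility. The form domain does not depend on $r$.

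Let $\Delta=r^{1-d}\partial_r\,r^{d-1}\partial_r$. For almost every $r$ and all $\zeta$ in the form domain, the Schrödinger equation reads
$$
2\langle\zeta,\Delta\Phi\rangle=V(r)\langle\zeta,\Phi\rangle+Q_r(\zeta,\Phi)+\langle\zeta,b\,\Phi\rangle , \tag{3.2}
$$
where
$$
b=(w-V)(r)+\sum_{j\ge3}\big[(w-V)(r_{1j})+(w-V)(r_{2j})\big]-2\mu .
$$

To control $b$, we use weights that do not depend on $r$. We cover $\mathbb R^d$ by the ball $I_0=\{r<a+5\}$ and the shells $I_\ell=\{|r-\ell|<2\}$, $\ell\ge a+3$. On $I_\ell$, for integers $k\ge0$, we set
$$
\beta=1+\sum_{j\ge3}\sum_\pm\omega\Big(X\pm\frac{\ell\vartheta}2-x_j\Big),\qquad \Phi_k=\beta^k\Phi,\qquad u_k=\|\Phi_k\|,
$$
$$
T_k=Q_r(\Phi_k)+\|\Phi_k'\|^2-|u_k'|^2 .
$$
Since $|u_k'|\le\|\Phi_k'\|$, we have $T_k\ge Q_r(\Phi_k)\ge0$.

On $I_\ell$, we have $|b|\le C\beta$ by (2.1). We also have $|\nabla\beta|\le C\beta$, where $\nabla$ consists of $r^{-1}\nabla_\vartheta,\nabla_X,\nabla_3,\dots,\nabla_M$. Taking $\zeta=\beta^{2k}\Phi$ in (3.2) and using (2.2), we obtain
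$$
\Delta(u_k^2)\ge2\|\Phi_k'\|^2+Vu_k^2+Q_r(\Phi_k)-Cu_ku_{k+1}. \tag{3.3}
$$
Because $\Psi\in H^2$, the function $u_k^2$ belongs to $W^{2,1}_{\rm loc}(I_\ell)$, including at the origin when $\ell=0$. Thus (3.3) holds in the sense of distributions. For $\sigma>0$, the chain rule gives
$$
2\Delta\sqrt{u_k^2+\sigma^2}\ \ge\ \frac{Vu_k^2+T_k}{\sqrt{u_k^2+\sigma^2}}-Cu_{k+1}. \tag{3.4}
$$
Dropping $T_k$ and letting $\sigma\to0$, we get
$$
2\Delta u_k\ge Vu_k-Cu_{k+1}\qquad\text{in }\mathcal D'(I_\ell). \tag{3.5}
$$

**Proposition 3.1.** *Every admissible state has the following properties.*

(i) *On $\mathbb R^d$,*
$$
u\le C,\qquad\min\{r,1\}\,|u'|\le C,\qquad2\Delta u\ge Vu-C,\qquad\Delta g\ge-C .
$$

(ii) *Take $\ell=0$, and let $\Gamma(r)=\big(\int_r^{a+3}s^{1-d}ds\big)^{-1}$. Then $u_k\le C$ for $r<a+4$, and*
$$
r^{d-1}|u_k'(r)|+\int_0^rVu_k\,dm\le C\,\Gamma(r)\qquad\text{for a.e. }r<a+2 .
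$$

*Proof.* **Step 1.** We show that $u_k$ is bounded.

Suppose that $r\in I_\ell$ and that $x_1,x_2$ lie in the unit cubes at $z,z'$. Then $\beta\le C(S_z+S_{z'})$. Moreover, $\nu_z\le CS_z$, and each $z$ has at most $C(1+\ell)^{d-1}$ possible partners $z'$. Summing over these pairs and using Lemma 2.2, we find
$$
\int_{I_\ell}u_k^2\,dm\le\frac CM\sum_{z,z'}\big\langle\nu_z\nu_{z'}(S_z+S_{z'})^{2k}\big\rangle\le C(1+\ell)^{d-1}.
$$
As $u_k$ is radial, its $L^2$ norm on any unit ball contained in $I_\ell$ is at most $C$.

If $y\ge0$ and $-\Delta y\le f$ in a ball $\mathcal B$, then on a smaller concentric ball $\mathcal B'$,
$$
\|y\|_{L^{p_2}(\mathcal B')}\le C\big(\|y\|_{L^{p_1}(\mathcal B)}+\|f\|_{L^{p_1}(\mathcal B)}\big),\qquad0\le\frac1{p_1}-\frac1{p_2}<\frac2d .
$$
This follows by subtracting the Newtonian potential of $f$ and using the mean value inequality. We apply it to (3.5), for all $k$, a number of times that depends only on $d$. The result is $u_k\le C$ on $\{r<a+4\}$ if $\ell=0$, and on $\{|r-\ell|<1\}$ otherwise.

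These sets cover $\mathbb R^d$, and $u_0=u$ for every $\ell$. Together with (3.3) and (3.5), this proves (i), except for the bound on $u'$.

**Step 2.** We bound the derivatives.

Take $\ell=0$ and $y=u_k+Cr^2$, with $C$ so large that $2\Delta y\ge Vu_k$ for $r<a+4$. Then $r^{d-1}y'$ is nondecreasing and is at least $\frac12\int_0^rVu_k\,dm$. Therefore
$$
\frac{r^{d-1}y'(r)}{\Gamma(r)}\le y(a+3)-y(r)\le C .
$$
For $r<a+2$, we have $cr^d\le\Gamma(r)\le Cr^{d-2}$. This proves (ii), and it gives $r|u'|\le C$ in that range. For $r\ge1$, the bound $|u'|\le C$ follows from $0\le u\le C$ and $(r^{d-1}u')'\ge-Cr^{d-1}$, by integrating on both sides of $r$. ∎

From now on, $\beta$, $u_k$ and $T_k$ refer to $\ell=0$.

## 4. The virial at the core

For bounded $\varphi$, we define the virial
$$
\mathcal V(\varphi)=\frac d{ds}\Big|_{s=1}\int(D_s\varphi)\,g\,dm=\int\varphi\,\big((d-2)g+rg'\big)\,dm . \tag{4.1}
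$$
The derivative exists because the first integral equals $s^{d-2}\int\varphi(r)g(sr)\,dm$ and $g,rg'\in L^1(dm)$.

Let $W_t=6a\,t^{-3}\mathbf 1_{[a,a+t]}$. In particular, $W_t=0$ if $a=0$. The goal of this section is the following estimate.

**Proposition 4.1.** *We have*
$$
\lim_{t\to0^+}\ \limsup_{n\to\infty}\ \sup_{\Psi\ n\text{-admissible}}\Big|\mathcal V\big(v^n\mathbf 1_{(0,a+t]}\big)-\int W_t\,g\,dm\Big|=0 .
$$

When $a>0$, we need a test vector for (3.2) whose energy stays small as $r$ moves into the core. The value of $\Phi$ at a nearby radius cannot be used directly, because moving $x_1$ or $x_2$ may push it into the core of a third particle. The next lemma, proved in the Appendix, removes such configurations.

**Lemma 4.2.** *Let $a>0$, $0<\eta\le\min\{a,1\}/10$ and $n\ge\eta^{-2}$. Suppose that*
$$
Q_{a+\eta}(\Xi)+\|\beta\nabla_X\Xi\|^2\le\delta^2 .
$$
*Then there is a vector $\zeta$ such that*
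$$
\|\zeta\|\le\|\Xi\|,\qquad\|\zeta-\Xi\|\le C\delta\eta,\qquad Q_r(\zeta)\le C\delta^2\quad\text{for }|r-a|\le\eta .
$$

We now compare the two functions
$$
J(r)=r^{d-1}u'(r),\qquad K(r)=\frac12\int_0^rVu\,dm .
$$
Both are bounded on $(0,a+2)$ by Proposition 3.1. We use the right-continuous version of $J$.

**Lemma 4.3.** *Let $a>0$. For each small $t>0$, there is $n(t)$ such that, if $n\ge n(t)$, every $n$-admissible state satisfies*
$$
|J-K|\le C|\log t|^{-1/4}\qquad\text{on }(0,a+t).
$$

*Proof.* Let $\delta=|\log t|^{-1/2}$ and $n\ge t^{-2}$.

**Step 1.** We reduce the claim to an upper bound at one radius.

Since $V=n$ on $(0,a]$, Proposition 3.1(ii) gives $\int_0^au_k\,dm\le C/n$. It also shows that $u_k$ is $C$-Lipschitz on $[a/2,a+2]$. Hence, for $k=0,1$,
$$
u_k\le Cn^{-1/2}\ \text{ on }[a/2,a],\qquad u_k\le C\big(t+(r-a)_+\big)\ \text{ on }[a/2,a+2]. \tag{4.2}
$$
By (3.5), the function
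$$
J(r)-K(r)+C\int_0^ru_1\,dm
$$
is nonnegative and nondecreasing. Its last term is $O(t)$ for $r\le a+\sqrt t$. It therefore suffices to find one $r\in[a+t,a+\sqrt t]$ with
$$
J(r)-K(r)\le C\sqrt\delta . \tag{4.3}
$$

**Step 2.** We choose a good radius on each side of $a$.

Test (3.4), with $\sigma=t$, against a fixed cutoff function. By (4.2),
$$
\int_{a/2}^{a+1}\frac{T_0+T_1}{t+(r-a)_+}\,dr\le C . \tag{4.4}
$$
Since $\int_{2t}^{\sqrt t}d\eta/\eta\ge c\,\delta^{-2}$, there is a radius $r_*=a+\eta$, with $2t<\eta<\sqrt t$, at which $T_0+T_1\le C\delta^2$. We choose it outside the null sets that occur in Section 3. Then $\|\Phi'(r_*)\|\le C$, and $\Xi=\Phi(r_*)$ satisfies
$$
Q_{r_*}(\Xi)\le C\delta^2,\qquad\|\beta\nabla_X\Xi\|\le\|\nabla_X(\beta\Xi)\|+Cu_1(r_*)\le C\delta .
$$
Let $\zeta$ be the vector given by Lemma 4.2. Note that $\|\zeta\|\le u(r_*)\le C\eta$.

Next, test (3.3), with $k=0$, against a cutoff function supported in $(a-t,a)$. By (4.2), we get $\inf_{(a-t,a)}\|\Phi'\|^2\le C_t/n$. For $n\ge n(t)$, there is thus $r_-\in(a-t,a)$ with $\|\Phi'(r_-)\|\le\delta$.

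**Step 3.** We prove (4.3).

Suppose first that $u(r_*)<\sqrt\delta\,\eta$. Since $u\ge0$, we have $u'\le2\sqrt\delta$ on a subset of $(a+\eta/2,r_*)$ of positive measure. As $K\ge0$, (4.3) follows.

Suppose now that $u(r_*)\ge\sqrt\delta\,\eta$. Then $u$ is $C^1$ near $r_*$, and $uu'=\operatorname{Re}\langle\Phi,\Phi'\rangle$ there. We integrate the real part of (3.2) over $(r_-,r_*)$ against $dm$. The left-hand side gives
$$
2\Big[r^{d-1}\operatorname{Re}\langle\zeta,\Phi'\rangle\Big]_{r_-}^{r_*}=2u(r_*)J(r_*)+O(\delta\eta).
$$
Because $V\ge0$, the first term on the right is at most
$$
\|\zeta\|\int_{r_-}^{r_*}Vu\,dm\le2u(r_*)K(r_*).
$$
By (4.4), $\int_{r_-}^{r_*}Q_r(\Phi)\,dr\le C\eta$. The Cauchy–Schwarz inequality then bounds the second term by
$$
C\delta\int_{r_-}^{r_*}Q_r(\Phi)^{1/2}\,dr\le C\delta\eta .
$$
The third term is at most $C\|\zeta\|\int_{r_-}^{r_*}u_1\,dr\le C\eta^3$. Altogether,
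$$
u(r_*)\big(J(r_*)-K(r_*)\big)\le C\delta\eta ,
$$
which gives (4.3) at $r_*$. ∎

*Proof of Proposition 4.1.* By Proposition 3.1(i),
$$
|(d-2)g+rg'|\le Cu\qquad\text{on }(0,a+1). \tag{4.5}
$$
Since $v_-$ is bounded, we may replace $v^n$ by $V$ at a cost of $O(t)$.

**Step 1.** We treat the case $a=0$.

If $d\ge2$, then (4.5) and Proposition 3.1(ii) give $|\mathcal V(V\mathbf 1_{(0,t]})|\le C\,\Gamma(t)$, which tends to zero with $t$.

If $d=1$, then $u$ is $C$-Lipschitz on $(0,1)$ and $\int_0^1Vu\,dr\le C$. Thus
$$
|\mathcal V(V\mathbf 1_{(0,t]})|\le C\Big(t+\inf_{(0,t)}u\Big)\int_0^tVu\,dr .
$$
If $v_+$ is integrable at $0$, this is at most $C\int_0^tv_+\,dr$. Otherwise $\inf_{(0,t)}u\le C/\int_0^tV\,dr$, which tends to zero as $n\to\infty$. The claim follows in both cases.

In the remaining steps, $a>0$. We fix a small $t$, put $\sigma=|\log t|^{-1/4}$, and take any sequence of $n$-admissible states with $n\to\infty$. After passing to a subsequence, $K(a+t)\to K_\infty$ and $u\to u_\infty$ uniformly on $[a,a+1]$.

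**Step 2.** We express the virial through $K_\infty$.

Test (3.5), with $k=0$, against a cutoff function that equals $1$ on $\{r\le a-t\}$ and is supported in $\{r<a\}$. This gives $K(a-t)\le C_t/n$. By (4.5), the contribution of $(0,a-t)$ to the virial tends to zero.

On $(a-t,a+t)$ we have $u\le Ct$, so the term $(d-2)g$ contributes $O(t)$. For the other term, Lemma 4.3 gives
$$
\int_{a-t}^{a+t}V\,rg'\,dm=4\int_{a-t}^{a+t}r^{2-d}JK'\,dr=4a^{2-d}\int_{a-t}^{a+t}KK'\,dr+O(\sigma).
$$
Consequently, as $n\to\infty$,
$$
\mathcal V\big(V\mathbf 1_{(0,a+t]}\big)=2a^{2-d}K_\infty^2+O(\sigma)+o(1). \tag{4.6}
$$

**Step 3.** We express $\int W_tg\,dm$ through $K_\infty$.

Let $\mathcal S$ be the set of nonnegative $C_0$-Lipschitz functions $h$ on $[a,a+1]$ such that
$$
h(a)=0,\qquad2\Delta h\ge v_+h-C_0\quad\text{in }(a,a+1).
$$
By Proposition 3.1, (4.2) and $(\mathcal A_1)$, we have $u_\infty\in\mathcal S$ for a constant $C_0$ that does not depend on the sequence.

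The set $\mathcal S$ is compact in the uniform norm. It is closed under maxima, by Kato's inequality. It therefore has a largest element $f$. Integrating the inequality for $f$ and using $|f'|\le C_0$, we see that $v_+f$ is integrable on $(a,a+1)$. Hence
$$
\gamma(t):=\int_a^{a+t}v_+f\,dm\longrightarrow0\qquad\text{as }t\to0 .
$$

For $a<r<a+t$, the difference $K(a+t)-K(r)$ converges to $\frac12\int_r^{a+t}v_+u_\infty\,dm$, which is at most $\gamma(t)$. We pass to the limit in $u(r)=u(a)+\int_a^rs^{1-d}J(s)\,ds$, using Lemma 4.3 and dominated convergence. This yields
$$
u_\infty(r)=(r-a)\Big(a^{1-d}K_\infty+O(\sigma+\gamma(t))\Big),\qquad a<r<a+t .
$$
It follows that
$$
\lim_{n\to\infty}\int W_t\,g\,dm=2a^{2-d}K_\infty^2+O(\sigma+\gamma(t)).
$$
Compare this with (4.6). The constants do not depend on the sequence, so the proposition follows. ∎

## 5. The differentiability of the energy density

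**Lemma 5.1.** *For every $\varepsilon>0$, there is a bounded, compactly supported function $W$ such that*
$$
\Big|\mathcal V(v^n)-\int Wg\,dm\Big|\le\varepsilon
$$
*for all large $n$ and all $n$-admissible states. For hard spheres, one can take $W=W_t$ with any sufficiently small $t$.*

*Proof.* Choose $t$ so that the error in Proposition 4.1 is less than $\varepsilon/2$ for large $n$. For hard spheres, nothing more is needed.

In general, $g+|g'|\le C_t$ on $[a+t,\infty)$. For $\varphi$ supported in this interval, we therefore have
$$
|\mathcal V(\varphi)|\le C_t\int|\varphi|\,r^d\,dr . \tag{5.1}
$$
If $\varphi$ is also locally absolutely continuous on $(0,\infty)$, with $\varphi,r\varphi'\in L^1(dm)$ and $r^d\varphi\to0$, then integration by parts gives
$$
\mathcal V(\varphi)=-\int(2\varphi+r\varphi')\,g\,dm . \tag{5.2}
$$

By $(\mathcal A_3)$, the function $v_2$ tends to zero at infinity, so $|v_2(r)|\le\int_r^\infty|v_2'|$. Thus $r^dv_2\to0$ and $v_2\in L^1(dm)$. Let $\chi$ be a smooth cutoff function with $\chi=0$ on $(0,T)$, $\chi=1$ on $(2T,\infty)$ and $|\chi'|\le2/T$. By (5.2), $|\mathcal V(\chi v_2)|\le\varepsilon/4$ if $T$ is large.

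The functions $v^n\mathbf 1_{(a+t,\infty)}-\chi v_2$ converge in $L^1(r^ddr)$ as $n\to\infty$. We approximate their limit in this norm by some $\tilde v\in C_c^\infty(a+t,\infty)$. By (5.1) and (5.2), the function
$$
W=W_t-2\tilde v-r\tilde v'
$$
has the required property if the approximation is close enough. ∎

*Proof of Theorem 1.1.* Fix $\rho\in(0,\rho_c)$, and choose $s_0\in(1,\sqrt2)$ with $s_0^d\rho<\rho_c$. For $s\in[s_0^{-1},s_0]$, the energy density of the potential $D_sv$ is
$$
e_s(\sigma)=s^{-d-2}e(s^d\sigma).
$$
Choose $\mu>0$ so that $\mu/2$ exceeds the right derivative of $e_s$ at $\rho$ for all these $s$. We use this $\mu$ in Definition 1.

Let $N/L^d\to\rho$ and $U=n\operatorname{dist}(\cdot,\Lambda_L)$. To obtain admissible states, we allow particles to be removed at a fixed cost:
$$
F(w)=\min_{0\le M\le N}\Big\{E_M(w,U)+\frac\mu2(N-M)\Big\}.
$$

**Step 1.** We show that
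$$
\lim_{L\to\infty}\ \lim_{n\to\infty}\ L^{-d}F(D_sv^n)=e_s(\rho). \tag{5.3}
$$

As $n\to\infty$, the form of $H_M(D_sv^n,U)$ increases to the Dirichlet form in $\Lambda_L$ with potential $D_sv$. By monotone convergence and compactness of the resolvent,
$$
E_M(D_sv^n,U)\uparrow s^{-2}E(M,L/s).
$$
The choice $M=N$ now gives the upper bound in (5.3).

For the lower bound, choose a minimizing $M$ in the limit problem for each $L$, and pass to a subsequence with $M/L^d\to\sigma\in[0,\rho]$. By (1.1), the limit along this subsequence is $e_s(\sigma)+\frac\mu2(\rho-\sigma)$. By convexity and the choice of $\mu$, this is at least $e_s(\rho)$.

**Step 2.** We replace the dilation by a bounded perturbation.

Fix $\varepsilon>0$ and take $W$ from Lemma 5.1. By Proposition 3.1(i), $\mathcal V(W)$ is bounded uniformly over admissible states. We can therefore restrict $s$ to a neighborhood of $1$, independent of $n,N,L$, in which
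$$
|W\log s|\le\kappa\omega,\qquad|\mathcal V(W)\log s|\le\varepsilon .
$$
We claim that, for large $n$,
$$
\big|F(D_sv^n)-F(v^n+W\log s)\big|\le4\varepsilon N|\log s| . \tag{5.4}
$$

For $\tau$ between $1$ and $s$, set
$$
w_\tau=v^n+W\log(s/\tau),\qquad G(\tau)=F(D_\tau w_\tau).
$$
The two terms in (5.4) are $G(s)$ and $G(1)$. The potentials $D_\tau w_\tau$ are bounded uniformly in $\tau$ and depend continuously on $\tau$ in $L^1_{\rm loc}$. Since the resolvent is compact, $G$ is continuous.

Fix $\tau$, and let $M$ attain the minimum in $G(\tau)$. By scaling,
$$
E_M(D_\tau w,U)=\tau^{-2}E_M(w,\tilde U),\qquad\tilde U=n\tau^3\operatorname{dist}(\cdot,\Lambda_{L/\tau}).
$$
Suppose that $M\ge2$, and let $\Psi$ be a ground state of $H_M(w_\tau,\tilde U)$. Since $M$ is a minimizer and $\tau^2\le2$, this state is $n$-admissible. We use it as a trial state at the parameter $\lambda\tau$. By (3.1) and (4.1), as $\lambda\to1$,
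$$
\begin{aligned}
G(\lambda\tau)-G(\tau)&\le\frac M{\tau^2}\int\big[D_\lambda(w_\tau-W\log\lambda)-w_\tau\big]\,g\,dm\\
&=\frac M{\tau^2}\Big(\mathcal V(w_\tau)-\int Wg\,dm\Big)\log\lambda+o(|\log\lambda|)\\
&\le4\varepsilon N|\log\lambda|+o(|\log\lambda|).
\end{aligned}
$$
If $M\le1$, then $G(\lambda\tau)\le G(\tau)$, so the same bound holds.

This bounds the upper Dini derivatives of the continuous function $G$, in the variable $\log\tau$, at every point and in both directions. Hence (5.4) holds.

**Step 3.** We compare the one-sided derivatives of $e$.

Let $\Psi_L$ be normalized $N$-particle Dirichlet states of energy $E(N,L)+o(L^d)$, and set
$$
\xi_L=L^{-d}\Big\langle\Psi_L,\sum_{i<j}W(r_{ij})\,\Psi_L\Big\rangle .
$$
These numbers are bounded, by $(\mathcal A_2)$. Let $\xi$ be any limit point. Since $v^n\le v$ and $U=0$ on $\Lambda_L$,
$$
F(v^n+W\log s)\le\langle\Psi_L,H_N\Psi_L\rangle+L^d\xi_L\log s .
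$$
Combining this with (5.3) and (5.4), we obtain, for all $s$ near $1$,
$$
s^{-d-2}e(s^d\rho)\le e(\rho)+\xi\log s+4\varepsilon\rho\,|\log s| .
$$
Let $s\to1$ from each side. Since $e'_-\le e'_+$ by convexity, we get
$$
\xi-4\varepsilon\rho\ \le\ d\rho\,e'_-(\rho)-(d+2)e(\rho)\ \le\ d\rho\,e'_+(\rho)-(d+2)e(\rho)\ \le\ \xi+4\varepsilon\rho . \tag{5.5}
$$
Thus $e'_+(\rho)-e'_-(\rho)\le8\varepsilon/d$ for every $\varepsilon>0$, and $e$ is differentiable at $\rho$. A differentiable convex function is $C^1$. ∎

*Proof of Corollary 1.2.* Compare $N$ with $N\pm\lfloor hL^d\rfloor$ for small $h>0$. By (1.1), every limit point of $\mu_L$ lies between $(e(\rho)-e(\rho-h))/h$ and $(e(\rho+h)-e(\rho))/h$. Now let $h\to0$. ∎

*Proof of Theorem 1.3.* By Theorem 1.1, both middle terms in (5.5) equal $d\,p(\rho)-2e(\rho)$. By Lemma 5.1, we may take $W=W_t$ for any sufficiently small $t$. Both numbers $6a\,t^{-3}\mathcal N^\pm(t)$ are then limit points of $\xi_L$. Hence
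$$
\big|d\,p(\rho)-2e(\rho)-6a\,t^{-3}\mathcal N^\pm(t)\big|\le4\varepsilon\rho
$$
for all small $t$, and $\varepsilon$ is arbitrary. ∎

## 6. Remarks on the regularity of the pressure

### 6.1. Lipschitz continuity for bounded potentials

*Proof of Theorem 1.4.* Assumptions $(\mathcal A_1)$ and $(\mathcal A_3)$ hold with $a=0$ and $v_2=0$, and $v^n=v$ for large $n$. We keep the notation of Section 5, choosing $\mu$ locally uniformly in $\rho$.

Let $M$ attain the minimum in $F(v)$. If $M\ge2$, a corresponding ground state is admissible. From $0\le g\le C$ and $\Delta g\ge-C$, it follows that the integral of $|\Delta g|$ over any unit ball is at most $C$. Differentiating twice under the dilation gives
$$
(s\partial_s)^2\int(D_sv)\,g\,dm=\int(D_sv)\Big(r^2\Delta g+(d-2)\,rg'+(d-2)^2g\Big)\,dm .
$$
For $s$ near $1$, the right-hand side is bounded by $C\sum_{z\in\mathbb Z^d}(1+|z|)^{2-\alpha}$, which is finite. Using the same ground state as a trial state for $s$ and for $1/s$, we find
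$$
F(D_sv)+F(D_{1/s}v)-2F(v)\le CN(\log s)^2 .
$$
This inequality is trivial if $M\le1$. By (5.3),
$$
e_s(\rho)+e_{1/s}(\rho)-2e(\rho)\le C(\log s)^2 ,
$$
locally uniformly in $\rho$. So $\rho^{-1-2/d}e(\rho)$ is a locally semiconcave function of $\log\rho$, and therefore $e$ is locally semiconcave. As $e$ is also convex, it belongs to $C^{1,1}_{\rm loc}$. ∎

### 6.2. Open questions

The proof of Theorem 1.1 gives no Lipschitz bound for unbounded potentials.

**Question 1.** Is $p$ locally Lipschitz under $(\mathcal A_1)$–$(\mathcal A_3)$ alone?

The integral condition in $(\mathcal A_3)$ is used only in Lemma 5.1. We do not know whether it can be removed.

**Question 2.** Can an integrable but slowly decaying, oscillating pair potential produce a jump in the zero-temperature pressure?

## Appendix A. Proofs of two technical lemmas

*Proof of Lemma 2.1.* Write $h(x)=\omega((x-y)/\lambda)$. The sum to be estimated equals
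$$
2\sum_{i<j}\min\{h_i,h_j\}\,w(r_{ij})+\sum_{i<j}|h_i-h_j|\,w(r_{ij}). \tag{A.1}
$$
By the choice of $\kappa$, the potential $w$ satisfies $(\mathcal A_2)$ with $A/2$ in place of $A$. We apply this to the configuration $\{x_i:h_i>\tau\}$ and integrate over $\tau>0$. The first term in (A.1) is then at least
$$
c_1\sum_zh(z)\nu_z^2-2BS,
$$
where $c_1>0$ does not depend on $\lambda\ge1$.

Next, $w\ge-C\omega$ and $|\nabla\log h|\le C/\lambda$. The second term in (A.1) is therefore at least
$$
-C\sum_{z,z'}\gamma_{zz'}\nu_z\nu_{z'}\ge-C\sum_z\nu_z^2\sum_{z'}\gamma_{zz'},
$$
where
$$
\gamma_{zz'}=\omega(z-z')\,\min\Big\{1,\frac{1+|z-z'|}\lambda\Big\}\,\big(h(z)+h(z')\big).
$$

We claim that $\sum_{z'}\gamma_{zz'}=o(1)\,h(z)$ as $\lambda\to\infty$, uniformly in $z$ and $y$. For the part containing $h(z)$, this follows from dominated convergence. The same argument covers the part containing $h(z')$ when $2|z-z'|\le\lambda+|z-y|$, because then $h(z')\le Ch(z)$. For the remaining $z'$, we have $\omega(z-z')\le C\lambda^{-\alpha}h(z)$, while $\sum_{z'}h(z')\le C\lambda^d$. Since $\alpha>d$, the claim follows.

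We fix $\lambda$ so large that (A.1) is at least $\frac{c_1}2\sum_zh(z)\nu_z^2-2BS$. The Cauchy–Schwarz inequality gives $S^2\le C\lambda^d\sum_zh(z)\nu_z^2$, which completes the proof. ∎

*Proof of Lemma 4.2.* Divide $(a-\eta,\infty)$ into consecutive intervals of length $\eta$. Call such an interval $I$ *heavy* if $\eta\int_IV\,dr\ge1$. The first interval is heavy, because $n\ge\eta^{-2}$. Let $Z$ be the union of $[0,a]$ and all heavy intervals. Put $V^\flat=V\mathbf 1_{Z^c}$ and $\mathcal B=\{|y|<R+1\}$.

**Step 1.** We show that, for $h\in H^1(\mathbb R^d)$ and $|z|\le\eta$,
$$
\int_{\operatorname{dist}(|y|,Z)\le2\eta}|h|^2\,dy\le C\eta^2\int_{\mathcal B}\big(|\nabla h|^2+V|h|^2\big)\,dy, \tag{A.2}
$$
$$
\int V^\flat(|y+z|)\,|h(y)|^2\,dy\le C\int_{\mathcal B}\big(|\nabla h|^2+V|h|^2\big)\,dy. \tag{A.3}
$$

We work along rays. All intervals below lie in $[a/2,R+1]$, where the weight $r^{d-1}$ is comparable to $1$.

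Let $I$ be heavy, and let $\tilde I$ be its $2\eta$-neighborhood. Then $\inf_I|h|^2\le\eta\int_IV|h|^2\,dr$, and so
$$
\sup_{\tilde I}|h|^2\le C\eta\int_{\tilde I}\big(|\partial_rh|^2+V|h|^2\big)\,dr .
$$
The intervals $\tilde I$ have bounded overlap, and $V\ge\eta^{-2}$ on $(0,a]$. This proves (A.2).

If $I$ is not heavy, then
$$
\int_IV|h|^2\,dr\le\eta^{-1}\sup_I|h|^2\le2\int_I\big(\eta^{-2}|h|^2+|\partial_rh|^2\big)\,dr .
$$
We sum over the intervals that meet $(0,R]$ and apply the result to $h(\cdot-z)-h$. The $L^2$ norm of this difference on $\{|y|<R+\eta\}$ is at most $\eta\|\nabla h\|_{L^2(\mathcal B)}$. Hence
$$
\int V^\flat\,|h(\cdot-z)-h|^2\,dy\le C\int_{\mathcal B}|\nabla h|^2\,dy ,
$$
and (A.3) follows from the triangle inequality.

**Step 2.** We construct $\zeta$.

Let $r_*=a+\eta$ and $y_j^\pm=X\pm r_*\vartheta/2-x_j$ for $j\ge3$. Choose an $\eta^{-1}$-Lipschitz function $\chi:[0,\infty)\to[0,1]$ that equals $1$ within distance $\eta$ of $Z$ and vanishes beyond distance $2\eta$. Set
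$$
\phi=\frac\pi2\max_{j\ge3,\ \pm}\chi(|y_j^\pm|),\qquad\zeta=(\cos\phi)\,\Xi ,
$$
with $\phi=0$ if $M=2$. The function $\phi$ is symmetric in $x_3,\dots,x_M$. Being a maximum, it is $C/\eta$-Lipschitz uniformly in $M$. Its gradient vanishes almost everywhere on $\{\phi=0\}$.

At most $C\beta$ of the points $y_j^\pm$ lie in $\mathcal B$, and $\beta\ge1$. We apply (A.2) in the variable $X$ for each $j$ and each sign, and then sum. This gives
$$
\|\mathbf 1_{\{\phi>0\}}\Xi\|^2\le C\eta^2\big(\|\beta\nabla_X\Xi\|^2+Q_{r_*}(\Xi)\big)\le C\eta^2\delta^2 .
$$
The first two assertions of the lemma follow. Next, we add the identities (2.2) for $f=\cos\phi$ and $f=\sin\phi$. Since $Q_{r_*}\ge0$,
$$
Q_{r_*}(\zeta)\le Q_{r_*}(\Xi)+C\eta^{-2}\|\mathbf 1_{\{\phi>0\}}\Xi\|^2\le C\delta^2 .
$$

**Step 3.** We estimate $Q_r(\zeta)$ for $a-\eta\le r\le r_*$.

All terms of $Q_r$ are nonnegative, and three of them depend on $r$. The angular term is comparable to its value at $r_*$. The function $r\mapsto U(X+r\vartheta/2)+U(X-r\vartheta/2)$ is even and convex, so the term containing $U$ is at most its value at $r_*$.

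It remains to treat the terms containing $V$. When $r_*$ is replaced by $r$, the point $y_j^\pm$ is shifted by $z^\pm=\pm(r-r_*)\vartheta/2$, and $|z^\pm|\le\eta$. Wherever $\zeta\ne0$, we have $\operatorname{dist}(|y_j^\pm|,Z)>\eta$, and so $|y_j^\pm+z^\pm|\notin Z$. By (A.3), applied in the variable $X$,
$$
\begin{aligned}
\sum_{j,\pm}\big\langle\zeta,V(|y_j^\pm+z^\pm|)\,\zeta\big\rangle
&\le\sum_{j,\pm}\big\langle\Xi,V^\flat(|y_j^\pm+z^\pm|)\,\Xi\big\rangle\\
&\le C\big(\|\beta\nabla_X\Xi\|^2+Q_{r_*}(\Xi)\big)\le C\delta^2 .
\end{aligned}
$$
Thus $Q_r(\zeta)\le C\delta^2$. ∎
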